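\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{\bf\Large Symmetrisation at a given edge density\\ and the induced Erd\H os--Rademacher problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $F$ on $N$ vertices, let $I(F,x)$ be the asymptotically largest induced density of $F$ in graphs of edge density $x$. When $F$ is complete multipartite, classical symmetrisation shows that complete multipartite graphs determine the least concave majorant of $I(F,x)$. This majorant usually misses the function on long intervals.

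We prove that the same is true of $I(F,x)^{2/N}$, provided that $F$ does not have exactly one singleton part. The exponent is best possible. As a consequence, for every $r\ge3$ we determine $I(F,x)$ at \emph{all} edge densities for almost all complete $r$-partite graphs $F$, for all large blow-ups of any complete $r$-partite graph, and for $K_{t,\dots,t}$ with $t\ge 2+2\ln r$.
\medskip

\noindent\textbf{Keywords:} Erd\H os--Rademacher problem, feasible region, inducibility, symmetrisation.
\end{abstract}

\section{Introduction}

Given graphs $F$ and $G$, the \emph{induced density} of $F$ in $G$ is the proportion of $|V(F)|$-subsets of $V(G)$ that induce a copy of $F$. The Erd\H os--Rademacher problem~\cite{Erd} asks how small this density can be when $F$ is a clique and the order and size of $G$ are given. It was solved asymptotically by Razborov~\cite{Raz}, Nikiforov~\cite{Nik} and Reiher~\cite{Rei}. The exact answer was conjectured by Lov\'asz and Simonovits~\cite{LS}, made explicit by Liu and Pikhurko~\cite{LP}, and recently confirmed by Hou, Hu and Wang~\cite{HHW}. The largest clique density is given by the Kruskal--Katona Theorem~\cite{Kat,Kru}. Thus cliques are now well understood, and one would like to go beyond them.

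This programme was formulated by Liu, Mubayi and Reiher~\cite{LMR}. Let $I(F,x)$ be the largest limit of the induced density of $F$ along graph sequences whose orders tend to infinity and whose edge densities tend to $x$. Let $M(F,x)$ be defined in the same way using only complete multipartite graphs. Unless $F$ is complete or edgeless, the corresponding smallest limit is zero~\cite{LMR}, so the whole problem is to find $I(F,x)$.

The natural first class to consider is that of complete multipartite $F$, where Zykov's symmetrisation~\cite{Zyk} is available. Bollob\'as~\cite{Bol}, Brown and Sidorenko~\cite{BS}, and Schelp and Thomason~\cite{ST} used it to show that suitable linear combinations of induced densities are maximised by complete multipartite graphs. It follows, as noted in~\cite{LMR}, that $I(F,\cdot)$ and $M(F,\cdot)$ have the same least concave majorant. However, a symmetrisation step changes the number of edges, so this argument does not determine $I(F,x)$ where it lies below the majorant. Liu, Mubayi and Reiher deduced $I(K_{1,2},x)$ from Razborov's theorem. They also gave bounds, tight for some $x$, for cliques minus an edge and for complete bipartite graphs. Apart from cliques, we know of no published determination of the whole function for a complete multipartite graph with three or more parts.

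Our main result is a non-linear form of the symmetrisation principle. For a complete multipartite graph $F$ on $N\ge4$ vertices, let
\[
\gamma(F):=\begin{cases}
\dfrac{N(N-1)}{3N-4},&\text{if $F$ has exactly one part of size $1$},\\[2mm]
N/2,&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
Suppose that $F$ is a complete multipartite graph on $N\ge4$ vertices, and let $\gamma:=\gamma(F)$. Then $I(F,\cdot)^{1/\gamma}$ and $M(F,\cdot)^{1/\gamma}$ have the same least concave majorant on $[0,1]$.
\end{theorem}

The classical statement has $\gamma=1$, and the statement becomes stronger as $\gamma$ grows. The value $N/2$ cannot be increased (see Section~\ref{sec:partite}). It is also the value needed for exact results, because adding isolated or dominating vertices to a graph traces straight lines in this scale.

Let $F=K_{t_1,\dots,t_r}$ and $c_F:=N!/|\mathrm{Aut}(F)|$. For a non-negative vector $s=(s_1,\dots,s_k)$, put $|s|:=\sum_a s_a$ and
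\[
P(s):=c_F\sum_{\sigma}\prod_{i=1}^r s_{\sigma(i)}^{t_i},
\]
where $\sigma$ runs over all injections from $[r]:=\{1,\dots,r\}$ to $[k]$. If $|s|=1$, this is the limiting induced density of $F$ in complete $k$-partite graphs with part ratios $s$.

\begin{theorem}\label{thm:generic}
For all $r\ge3$ and $\varepsilon>0$ there is $N_0$ such that the following holds. Suppose that $F=K_{t_1,\dots,t_r}$ has $N\ge N_0$ vertices, that every $t_i$ is at least $\varepsilon N$, and that any two of the $t_i$ are equal or differ by at least $N^{2/3}$. Then $I(F,\cdot)^{2/N}$ is concave and, for every $x\in[0,1]$,
\[
I(F,x)=\max\Big\{P(s)\colon s\in\mathbb R_{\ge0}^r,\ |s|\le1,\ x\in\Big\{\sum_{a\ne b}s_as_b,\ 1-\sum_a s_a^2\Big\}\Big\}.
\]
\end{theorem}

In other words, at every edge density the maximum is attained by a complete $r$-partite graph together with isolated vertices or with dominating vertices. Since $\varepsilon$ is arbitrary, this covers almost all complete $r$-partite graphs. It also covers $K_{hn_1,\dots,hn_r}$ for any fixed $n_1,\dots,n_r$ and all large $h$. Without an edge constraint, large blow-ups were treated by Hatami, Hirst and Norine~\cite{HHN}.

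When the parts are equal, they need not be large. Let $K_r(t)$ denote the complete $r$-partite graph with parts of size $t$.

\begin{theorem}\label{thm:balanced}
Suppose that $r,t\ge2$. Let $N:=rt$ and $i_k:=\frac{N!}{(t!)^r}\binom kr k^{-N}$. Then the least concave majorant of $I(K_r(t),\cdot)^{2/N}$ is the least non-negative concave function $\psi$ on $[0,1]$ with $\psi(1-1/k)\ge i_k^{2/N}$ for all $k\ge r$. Moreover, the identity
\begin{equation}\label{eq:balanced}
I(K_r(t),x)=i_r\cdot\min\Big\{\frac{rx}{r-1},\ r(1-x)\Big\}^{N/2}
\end{equation}
holds for all $x\in[0,1]$ if and only if $(1+1/r)^{N/2}\ge r+1$. In particular, it holds if $t\ge2+2\ln r$.
\end{theorem}

For example, \eqref{eq:balanced} applies to $K_{4,4,4}$. The unconstrained maximum for $K_r(t)$ was studied in~\cite{BEHJ,BS}. Finally, for general $F$ we obtain the two ends of the range.

\begin{corollary}\label{cor:ends}
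Let $F$ be a complete $r$-partite graph on $N\ge4$ vertices with $r\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If all parts have size at least $t\ge3$, then there is $c>0$ such that $I(F,x)=c(1-x)^{N/2}$ for all $x\ge1-\frac{t-2}{rt}$.
\item If $\gamma(F)=N/2$ and all parts have size less than $N/2$, then there are $c,x_0>0$ such that $I(F,x)=cx^{N/2}$ for all $x\le x_0$.
\end{enumerate}
These values are attained by complete multipartite graphs with dominating and isolated vertices added, respectively.
\end{corollary}

For $F=K_N$, Part~(ii) is the asymptotic Kruskal--Katona bound. We stress that Theorem~\ref{thm:main} gives only an upper bound where $I(F,\cdot)^{1/\gamma}$ lies below its own majorant. In particular, it does not imply the clique density theorem.

The proof of Theorem~\ref{thm:main} does not perform symmetrisation steps. Instead, we show that a matrix derived from the Hessian at an extremal weighted graph has at most one positive eigenvalue and an almost non-negative diagonal. This gives a reverse Cauchy--Schwarz inequality, of the kind familiar from Lorentzian polynomials~\cite{BH}. For two non-adjacent vertices, the inequality behind Zykov's method points in the opposite direction, and together they force these vertices to be almost twins.

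Section~\ref{sec:prelim} introduces weighted graphs, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. In Section~\ref{sec:partite} we study the resulting optimisation problem and derive Corollary~\ref{cor:ends}. Theorems~\ref{thm:generic} and~\ref{thm:balanced} are proved in Sections~\ref{sec:generic} and~\ref{sec:balanced}.

\section{Preliminaries}\label{sec:prelim}

The functions $I(F,\cdot)$ and $M(F,\cdot)$ are upper semicontinuous, by a diagonal argument. Adding isolated or dominating vertices until the original graph occupies a proportion $c$ of all vertices gives the following.

\begin{fact}\label{fact:pad}
For every graph $F$ on $N$ vertices and all $c,x\in[0,1]$, both $I(F,c^2x)$ and $I(F,1-c^2(1-x))$ are at least $c^NI(F,x)$.
\end{fact}

A \emph{weighted graph} $(A,w)$ consists of a symmetric function $A\colon V\times V\to\{0,1\}$ on a finite set $V$ and a positive probability vector $w$ on $V$. We allow $A(a,a)=1$. The \emph{degree} of $a$ is $d_a:=\sum_bA(a,b)w_b$, and the \emph{edge density} is $x:=\sum_aw_ad_a$.

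Let $F$ be a graph on $[N]$. A map $f\colon[N]\to V$ \emph{respects} a pair $ij$ of distinct vertices if $A(f(i),f(j))=1$ exactly when $ij\in E(F)$. Define
\[
\varphi_F:=\sum_{f}\prod_{i=1}^N w_{f(i)},
\]
where the sum is over the maps that respect all pairs. For fixed $A$, this is a homogeneous polynomial of degree $N$ in $w$.

A \emph{blow-up} of $(A,w)$ of order $m$ replaces each $a$ by $w_am+O(1)$ vertices and joins distinct copies of $a$ and $b$ if $A(a,b)=1$. As $m\to\infty$, its edge density tends to $x$ and its induced density of $F$ tends to $c_F\varphi_F$. Conversely, a graph of order $m$ can be viewed as a weighted graph with uniform weights, and then $x$ and $c_F\varphi_F$ are within $O(1/m)$ of these two densities.

For $a,b\in V$, possibly equal, let
\[
\varphi_F^0(a,b):=\sum_{(i,j)}\ \sum_f\ \prod_{l\ne i,j}w_{f(l)}.
\]
Here $(i,j)$ runs over the ordered pairs of distinct non-adjacent vertices of $F$, and $f$ runs over the maps with $f(i)=a$ and $f(j)=b$ that respect all pairs except possibly $ij$. Define $\varphi_F^1(a,b)$ in the same way using adjacent pairs $(i,j)$. Writing $\partial_a$ for $\partial/\partial w_a$, we have
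\begin{equation}\label{eq:hess}
\partial_a\partial_b\varphi_F=\varphi_F^{A(a,b)}(a,b).
\end{equation}

Two vertices of $F$, adjacent or not, are \emph{twins} if they have the same neighbours among the other vertices. In a complete multipartite graph, any two non-adjacent vertices are twins, and so are any two vertices that form singleton parts.

\begin{lemma}\label{lem:twins}
Let $F$ be complete multipartite, and let $a,b$ be vertices of a weighted graph.
\begin{enumerate}[label=(\roman*)]
\item We have $\varphi_F^0(a,b)\le\varphi_F^0(a,a)$.
\item If $F$ does not have exactly one part of size $1$, then
\[
\partial_a\varphi_F\le(1-d_a)\,\varphi_F^0(a,a)+d_a\,\varphi_F^1(a,a).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a term $(i,j,f)$ of $\varphi_F^0(a,b)$ and change $f(j)$ to $a$. Since $i$ and $j$ are twins, we obtain a term of $\varphi_F^0(a,a)$ of the same value. This map is injective, which proves~(i).

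For~(ii), fix a twin $j(i)$ of each $i\in[N]$. The derivative $\partial_a\varphi_F$ is the sum of $\prod_{l\ne i}w_{f(l)}$ over all $i$ and all maps $f$ with $f(i)=a$ that respect every pair. Group the terms by $i$ and by the restriction of $f$ to $[N]\setminus\{j(i)\}$. Setting $f(j(i)):=a$ turns each non-empty group into a term of $\varphi^0_F(a,a)$ or of $\varphi^1_F(a,a)$, with different groups giving different terms. The possible values of $f(j(i))$ in a group have total weight at most $1-d_a$ in the first case and at most $d_a$ in the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $\alpha,\beta>0$ and let $L(x):=\alpha x+\beta(1-x)$. The least concave majorant of a non-negative upper semicontinuous function on $[0,1]$ is the infimum of the positive affine functions above it. Since $M\le I$, it is enough to prove that
\begin{equation}\label{eq:transfer}
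M(F,\cdot)\le L^\gamma\quad\text{implies}\quad I(F,\cdot)\le L^\gamma .
\end{equation}

Fix $\xi>0$ and put
\[
\varphi:=\varphi_F+\xi\big(\varphi_{\overline{K_N}}+\varphi_{K_N^-}\big),
\]
where $\overline{K_N}$ is the edgeless graph and $K_N^-$ is $K_N$ without the edge $12$. Define $\varphi^0$ and $\varphi^1$ by linearity. As $N\ge4$, both auxiliary graphs satisfy both parts of Lemma~\ref{lem:twins}. Let $\lambda$ be the supremum of $\varphi/L(x)^\gamma$ over all weighted graphs.

We will show that $\lambda$ is approached by complete multipartite graphs. Under the assumption in~\eqref{eq:transfer}, this gives $\lambda\le 1/c_F+2\xi/\min\{\alpha,\beta\}^{\gamma}$, and letting $\xi\to0$ proves~\eqref{eq:transfer}.

Let $(A,w)$ maximise $\varphi/L(x)^\gamma$ among weighted graphs with at most $n$ vertices, and let $\lambda_n$ be the maximum. Then $\lambda_n\to\lambda$ as $n\to\infty$. Below, all $o(1)$ terms refer to $n\to\infty$ and are uniform over the vertices of $(A,w)$. Implied constants depend only on $N,\alpha,\beta,\xi$.

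Let $g:=\lambda_nL^\gamma$. When no argument is shown, $g$ and its derivatives are evaluated at the edge density $x$ of $(A,w)$. Define
\begin{align*}
\kappa&:=\Big(N(N-1)-\frac{\gamma(N-2)^2}{\gamma-1}\Big)g-2xg',\\
\ell_a&:=L(d_a)+\frac{N-2\gamma}{2\gamma-2}\,L(x),\\
H^e(a,b)&:=\varphi^e(a,b)-2eg'-\kappa\qquad\text{for }e\in\{0,1\},
\end{align*}
and let $H(a,b):=H^{A(a,b)}(a,b)$. Since $1<\gamma\le N/2$, all $\ell_a$ lie between two positive constants.

\begin{claim}\label{cl:second}
We have $\partial_a\varphi=Ng+2g'(d_a-x)$ for every $a$. Moreover, if $y\in\mathbb R^V$ satisfies $\sum_ay_a\ell_a=0$, then $\sum_{a,b}y_ay_bH(a,b)\le0$.
\end{claim}

\begin{proof}
For positive $v\in\mathbb R^V$, let
\[
\Gamma(v):=|v|^N\,g\Big(|v|^{-2}\sum_{a,b}A(a,b)v_av_b\Big).
\]
By homogeneity, $\Gamma-\varphi$ is non-negative and vanishes at $w$. So its gradient at $w$ is zero and its Hessian at $w$ is positive semidefinite.

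Write $\delta_a:=d_a-x$. At $v=w$, the argument of $g$ has first derivatives $2\delta_a$ and second derivatives $2(A(a,b)-x)-4(\delta_a+\delta_b)$. Hence $\partial_a\Gamma=Ng+2g'\delta_a$ and
\begin{align*}
\partial_a\partial_b\Gamma
&=N(N-1)g+2(N-2)g'(\delta_a+\delta_b)+4g''\delta_a\delta_b+2g'\big(A(a,b)-x\big)\\
&=\frac{4\gamma(\gamma-1)g}{L(x)^2}\,\ell_a\ell_b+2g'A(a,b)+\kappa.
\end{align*}
In the last step we used $\ell_a=(\alpha-\beta)\delta_a+\frac{N-2}{2\gamma-2}L(x)$. By~\eqref{eq:hess}, the Hessian of $\Gamma-\varphi$ is therefore a multiple of the matrix $(\ell_a\ell_b)$ minus $H$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:loop}
For every $a\in V$ and $e\in\{0,1\}$, we have $H(a,a)\ge H^e(a,a)-o(1)$.
\end{claim}

\begin{proof}
Fix $\eta>0$ and let $z:=\min\{w_a,\eta\}$. Move weight $z$ from $a$ to a new vertex $a'$, where $A(a',b):=A(a,b)$ for all $b\in V$ and $A(a',a'):=e$. Delete $a$ if its weight becomes zero.

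The edge density changes by $z^2(e-A(a,a))$. Only maps that send at least two vertices to $a'$ contribute to the change in $\varphi$, which is
\[
\frac{z^2}{2}\big(\varphi^e(a,a)-\varphi^{A(a,a)}(a,a)\big)+O(z^3).
\]
Thus the value of $\varphi-g(x)$ for the new weighted graph is
\[
\frac{z^2}{2}\big(H^e(a,a)-H(a,a)\big)+O(z^3).
\]
If $z=w_a$, then the number of vertices has not increased, so this value is at most $0$. Otherwise $z=\eta$, and the value is at most $O(\lambda-\lambda_n)$. In both cases,
\[
H^e(a,a)-H(a,a)\le O\big(\eta+(\lambda-\lambda_n)/\eta^2\big).
\]
Since $\eta$ was arbitrary, we are done.
\end{proof}

The next claim explains the definition of $\gamma$.

\begin{claim}\label{cl:diag}
For every $a\in V$, we have $H(a,a)\ge-o(1)$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:loop}, it suffices to find a non-negative convex combination of $H^0(a,a)$ and $H^1(a,a)$.

If $\gamma=N/2$, then $\kappa=Ng-2xg'$. Lemma~\ref{lem:twins}(ii) and Claim~\ref{cl:second} give
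\[
(1-d_a)H^0(a,a)+d_aH^1(a,a)\ge\partial_a\varphi-2d_ag'-\kappa=0.
\]
Otherwise $\gamma/(\gamma-1)=N(N-1)/(N-2)^2$, so $\kappa=-2xg'$. Since $\varphi^0$ and $\varphi^1$ are non-negative,
\[
(1-x)H^0(a,a)+xH^1(a,a)\ge-2xg'-\kappa=0.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:rows}
If $a\ne u$ and $A(a,u)=0$, then the vertices $b$ with $A(a,b)\ne A(u,b)$ have total weight $o(1)$.
\end{claim}

\begin{proof}
Let $p_a:=\varphi^0(a,a)-\varphi^0(a,u)$ and $p_u:=\varphi^0(u,u)-\varphi^0(u,a)$. Both are non-negative by Lemma~\ref{lem:twins}(i). Apply Claim~\ref{cl:second} with $y_a=\ell_u$, $y_u=-\ell_a$ and all other entries zero. We obtain
\begin{equation}\label{eq:reverse}
\ell_u^2H(a,a)+\ell_a^2H(u,u)\le2\ell_a\ell_uH(a,u).
\end{equation}
Together with Claim~\ref{cl:diag}, this shows that $H(a,u)\ge-o(1)$. On the other hand, Claim~\ref{cl:loop} gives
\[
H(a,a)\ge H^0(a,a)-o(1)=H(a,u)+p_a-o(1),
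\]
and similarly for $u$. Substituting into~\eqref{eq:reverse}, we get
\[
\ell_u^2p_a+\ell_a^2p_u+(\ell_a-\ell_u)^2H(a,u)\le o(1).
\]
Therefore $p_a+p_u=o(1)$.

Let $B:=\{b\colon A(a,b)=1,\ A(u,b)=0\}$, and let $w(B)$ be its weight. Call $(b_3,\dots,b_N)\in B^{N-2}$ \emph{homogeneous} if the values $A(b_i,b_j)$, $i\ne j$, are all equal. Apply Ramsey's Theorem to a long enough sequence of independent $w$-random elements of $B$. It shows that homogeneous tuples have total product weight at least $c\,w(B)^{N-2}$, where $c=c(N)>0$.

If the common value is $0$, then the map $(u,u,b_3,\dots,b_N)$ with the pair $(1,2)$ is a term of $\varphi^0_{\overline{K_N}}(u,u)$. It is not in the image of the injection from $\varphi^0_{\overline{K_N}}(u,a)$ used in Lemma~\ref{lem:twins}(i), because $A(a,b_3)=1$. Likewise, if the common value is $1$, then $(a,a,b_3,\dots,b_N)$ is a term of $\varphi^0_{K_N^-}(a,a)$ that does not come from $\varphi^0_{K_N^-}(a,u)$. Hence
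\[
\xi c\,w(B)^{N-2}\le p_a+p_u=o(1).
\]
The same holds with $a$ and $u$ exchanged.
\end{proof}

Let $G_n$ be a blow-up of $(A,w)$ whose order is sufficiently large in terms of $n$. By Claim~\ref{cl:rows}, the three-vertex graph with one edge has induced density $o(1)$ in $G_n$. The Induced Removal Lemma of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS} states that if a fixed graph has induced density $o(1)$, then all its induced copies can be destroyed by changing an $o(1)$ proportion of the adjacencies. Here the resulting graph is complete multipartite, and its value of $\varphi/L(x)^\gamma$ is $\lambda_n+o(1)=\lambda+o(1)$. This finishes the proof of Theorem~\ref{thm:main}.\qed

\section{Optimal complete multipartite graphs}\label{sec:partite}

Unless stated otherwise, from now on $F=K_{t_1,\dots,t_r}$ with $r\ge2$ and all $t_i\ge2$. Thus $\gamma(F)=N/2$. Given $\alpha,\beta>0$, let $c_{ab}:=\alpha$ for $a\ne b$, let $c_{aa}:=\beta$, and put
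\[
C(s):=\sum_{a,b}c_{ab}s_as_b,\qquad c_a:=\sum_bc_{ab}s_b=\beta s_a+\alpha(|s|-s_a).
\]
If $|s|=1$, then $C(s)=L(x(s))$, where $x(s):=1-\sum_as_a^2$.

Call a positive probability vector of length $k\ge r$ \emph{optimal} (for $\alpha,\beta$) if it maximises $P/C^{N/2}$ among all probability vectors of length $k$. Every maximiser of length at least $r$ becomes optimal when its zero entries are deleted. So~\eqref{eq:transfer} has the following consequence.

\begin{fact}\label{fact:opt}
If $P(s)\le C(s)^{N/2}$ for every optimal vector $s$, then $I(F,\cdot)\le L^{N/2}$.
\end{fact}

With each positive $s\in\mathbb R^k$, $k\ge r$, we associate two random vectors in $\mathbb R^k$. First, choose an injection $\sigma\colon[r]\to[k]$ with probability proportional to $\prod_is_{\sigma(i)}^{t_i}$. Let $\nu_{\sigma(i)}:=t_i$, and let the other entries of $\nu$ be zero. Second, choose an ordered pair $(a,b)\in[k]^2$ with probability $c_{ab}s_as_b/C(s)$, and let $\zeta$ be the sum of the $a$-th and $b$-th unit vectors.

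Let $R:=\ln P-\frac N2\ln C$. For $y\in\mathbb R^k$, the first two derivatives of $R$ along the curve $\theta\mapsto(s_ae^{\theta y_a})_a$ at $\theta=0$ are
\begin{equation}\label{eq:derivs}
\E\langle\nu,y\rangle-\frac N2\,\E\langle\zeta,y\rangle
\qquad\text{and}\qquad
\Var\langle\nu,y\rangle-\frac N2\Var\langle\zeta,y\rangle.
\end{equation}

\begin{proposition}\label{prop:opt}
Suppose that $s$ is an optimal vector of length $k$, and let $m:=\E\nu$. Then
\begin{enumerate}[label=(\roman*)]
\item $m_a=\frac N2\E\zeta_a=Ns_ac_a/C(s)$ for every $a$,
\item $\Var\langle\nu,y\rangle\le\frac N2\Var\langle\zeta,y\rangle$ for every $y$, and $\Var\nu_a\le2m_a$ for every $a$,
\item $k\le rt/(t-2)$ if all $t_i$ are at least $t\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $R$ is invariant under scaling, so $s$ maximises it over all positive vectors. Thus~\eqref{eq:derivs} gives~(i) and the first part of~(ii). Since $\zeta_a\le2$, we have $\frac N2\Var\zeta_a\le N\E\zeta_a=2m_a$, which gives the second part.

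Let $q_a<1$ be the probability that $\nu_a=0$. The conditional mean $m_a/(1-q_a)$ of $\nu_a$ given $\nu_a\neq0$ is at least $t$. By the Cauchy--Schwarz inequality,
\[
2m_a\ge\Var\nu_a\ge\frac{m_a^2}{1-q_a}-m_a^2\ge t\,m_aq_a.
\]
Hence $q_a\le2/t$, and $r=\sum_a(1-q_a)\ge k(1-2/t)$.
\end{proof}

We will also use the identity
\begin{equation}\label{eq:order}
s_ac_a-s_bc_b=(s_a-s_b)\big(\beta(s_a+s_b)+\alpha(|s|-s_a-s_b)\big)\qquad(a\ne b).
\end{equation}
It shows that $m_a-m_b$ and $s_a-s_b$ have the same sign when $s$ is optimal.

Let $\mathcal K_k$ be the compact set of points $(x(s),P(s)^{2/N})$, where $s$ runs over the probability vectors of length $k$. Let $\psi_k$ be the concave function whose graph is the upper boundary of the convex hull of $\mathcal K_k\cup\{(0,0),(1,0)\}$.

\begin{lemma}\label{lem:touch}
Let $k\ge r$, and suppose that for all $\alpha,\beta>0$ every optimal vector has length at most $k$. Let $x\in(0,1)$, and let $L(z)=\alpha z+\beta(1-z)$ be a supporting line of $\psi_k$ at $x$. If $\alpha\beta=0$, or if $L$ passes through only one point of $\mathcal K_k$, then $I(F,x)=\psi_k(x)^{N/2}$. This value is attained by complete $k$-partite graphs with isolated or dominating vertices added.
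\end{lemma}

\begin{proof}
We have $\alpha,\beta\ge0$, and they are not both zero. Apply Fact~\ref{fact:opt} to $L+\eta$ and let $\eta\to0$. This gives $I(F,x)\le L(x)^{N/2}=\psi_k(x)^{N/2}$.

The point $(x,\psi_k(x))$ is a convex combination of points of $\mathcal K_k\cup\{(0,0),(1,0)\}$ that lie on $L$. If $\alpha,\beta>0$, then by assumption there is only one such point, so $(x,\psi_k(x))\in\mathcal K_k$. If $\beta=0$, then some point of $\mathcal K_k$ on $L$ has first coordinate at least $x$, and we add isolated vertices as in Fact~\ref{fact:pad}. If $\alpha=0$, then some such point has first coordinate at most $x$, and we add dominating vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
For~(i), let $k:=\lfloor rt/(t-2)\rfloor$. All points of $\mathcal K_k$ have first coordinate at most $1-1/k$. Hence $\psi_k$ coincides on $[1-1/k,1]$ with a line through $(1,0)$. The result follows from Proposition~\ref{prop:opt}(iii) and Lemma~\ref{lem:touch}.

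Now let $F$ be as in~(ii), with largest part of size $t_1<N/2$. Every probability vector $s$ has an entry that is at least $1-x(s)$. Each induced copy of $F$ has at least $N-t_1$ vertices outside the corresponding part. Thus
\[
M(F,x)=O(x^{N-t_1})=o(x^{N/2})\quad\text{as }x\to0.
\]
By upper semicontinuity, $M(F,x)/x^{N/2}$ attains its supremum $c$ at some $x_0>0$. Theorem~\ref{thm:main} gives $I(F,x)\le cx^{N/2}$, and Fact~\ref{fact:pad} gives equality for $x\le x_0$.
\end{proof}

Let us remark that, for $F$ as in~(ii), Theorem~\ref{thm:main} fails whenever $N/2<\gamma\le N-t_1$. Indeed, $M(F,x)^{1/\gamma}$ is then at most a constant multiple of $x$, while $I(F,x)^{1/\gamma}$ is not.

\section{Proof of Theorem~\ref{thm:generic}}\label{sec:generic}

Assume that $t_1\ge\dots\ge t_r$ and that $N$ is large in terms of $r$ and $\varepsilon$. By Proposition~\ref{prop:opt}(iii), every optimal vector has length $r$. We will show that, for all $\alpha,\beta>0$, the optimal vector is unique up to the order of its entries. Then every positive supporting line of $\psi_r$ passes through only one point of $\mathcal K_r$, and Lemma~\ref{lem:touch} gives the theorem for $0<x<1$. The cases $x\in\{0,1\}$ are trivial.

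Fix $\alpha,\beta>0$. Let $K:=4/\varepsilon$ and $\rho:=1+N^{-1/3}/5$. Let $\Omega$ be the set of vectors with $s_1\ge\dots\ge s_r>0$ such that
\[
s_2\le Ks_r,\qquad s_1\le Kr\max\{1,\alpha/\beta\}\,s_2,\qquad
s_a\ge\rho s_{a+1}\ \text{ whenever }t_a>t_{a+1}.
\]
Note that $\Omega$ is convex in the coordinates $\ln s_a$.

\begin{claim}\label{cl:omega}
Every optimal vector can be reordered so that it lies in $\Omega$.
\end{claim}

\begin{proof}
By Proposition~\ref{prop:opt}(ii), $\Var\nu_a\le2N$ for all $a$. By Chebyshev's inequality, some outcome of $\nu$ is within $N^{2/3}/4$ of $m$ in every coordinate. After reordering, we may assume that this outcome is $(t_1,\dots,t_r)$. Thus $\varepsilon N/2\le m_a\le N$ for all $a$, and $m_a-m_b\ge N^{2/3}/2$ whenever $t_a>t_b$. By~\eqref{eq:order}, we may also assume that $s_1\ge\dots\ge s_r$.

For $a<b$ we have $c_a/c_b\le s_a/s_b$, and so $m_a/m_b\le(s_a/s_b)^2$. If $t_a>t_b$, this gives $(s_a/s_b)^2\ge1+N^{-1/3}/2\ge\rho^2$.

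Next, $s_2\le1/2$ implies that $c_2\ge c_r/2$. Hence $s_2/s_r\le2m_2/m_r\le K$. Finally, $c_1\ge\beta s_1$ and $c_2\le(\beta+r\alpha)s_1$, so
\[
\frac{s_1}{s_2}=\frac{m_1c_2}{m_2c_1}\le\frac2\varepsilon\Big(1+\frac{r\alpha}\beta\Big)\le Kr\max\{1,\alpha/\beta\}.\qedhere
\]
\end{proof}

Now take any $s\in\Omega$ and any non-constant $y\in\mathbb R^r$. Put
\[
D:=\max_{a,b\ge2}|y_a-y_b|,\qquad D':=\max_{a,b}|y_a-y_b|,\qquad Q:=D^2+\frac{s_2}{s_1}(D')^2>0.
\]

\begin{claim}\label{cl:nu}
We have $\Var\langle\nu,y\rangle\le r!\,N^2\eta\,Q$, where $\eta:=\rho^{1-N^{2/3}}$.
\end{claim}

\begin{proof}
Let $\mathbf t:=(t_1,\dots,t_r)$, and let $v\ne\mathbf t$ be a rearrangement of $\mathbf t$. The sums $T_b:=\sum_{l\le b}(t_l-v_l)$ are non-negative. Let $a$ be the first index with $v_a\ne t_a$, and let $j$ be the last index with $t_j=t_a$. Then $v_a\le t_a-N^{2/3}$, and $v_l\le t_a$ for all $l\ge a$. So $j<r$, and $T_b\ge N^{2/3}$ for $a\le b\le j$. Every rearrangement arises from the same number of injections $\sigma$, and therefore
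\[
\Pr(\nu=v)\le\prod_bs_b^{v_b-t_b}=\prod_{b<r}\Big(\frac{s_{b+1}}{s_b}\Big)^{T_b}
\le\Big(\frac{s_{j+1}}{s_a}\Big)^{N^{2/3}}\le\eta\,\frac{s_{j+1}}{s_a}.
\]
If $a\ge2$, then this probability is at most $\eta$, and $|\langle v-\mathbf t,y\rangle|\le ND$. If $a=1$, then it is at most $\eta s_2/s_1$, and $|\langle v-\mathbf t,y\rangle|\le ND'$. The claim follows from $\Var\langle\nu,y\rangle\le\E\langle\nu-\mathbf t,y\rangle^2$.
\end{proof}

\begin{claim}\label{cl:zeta}
There is $c>0$, depending only on $r$ and $\varepsilon$, such that $\Var\langle\zeta,y\rangle\ge cQ$.
\end{claim}

\begin{proof}
Write $\pi_{ab}:=c_{ab}s_as_b/C(s)$. For any two pairs $(a,b)$ and $(a',b')$, we have
\begin{equation}\label{eq:two}
\Var\langle\zeta,y\rangle\ge\pi_{ab}\,\pi_{a'b'}\,(y_a+y_b-y_{a'}-y_{b'})^2.
\end{equation}
Below, $\delta>0$ is small in terms of $r$ and $\varepsilon$.

Suppose first that $\beta\ge\alpha$. Then $s_1\le K^2rs_r$ and $C(s)\le\beta r^2s_1^2$, so $\pi_{aa}\ge\delta$ for all $a$. By~\eqref{eq:two}, the variance is at least $4\delta^2(D')^2\ge2\delta^2Q$.

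Suppose that $\alpha>\beta$. Then
\[
C(s)\le\beta rs_1^2+\alpha r^2s_1s_2\le(K+1)r^2\alpha s_1s_2.
\]
Hence $\pi_{1a}\ge\delta$ for all $a\ge2$, and $\pi_{23}\ge\delta s_2/s_1$. Applying~\eqref{eq:two} to $(1,a)$ and $(1,b)$ gives the lower bound $\delta^2D^2$. Applying it to $(1,3)$ and $(2,3)$ gives the lower bound $\delta^2(s_2/s_1)(y_1-y_2)^2$. Since $D'\le D+|y_1-y_2|$, the claim follows.
\end{proof}

We have $N\eta\to0$ as $N\to\infty$. So Claims~\ref{cl:nu} and~\ref{cl:zeta} show that the second derivative in~\eqref{eq:derivs} is negative for every $s\in\Omega$ and every non-constant $y$.

If $\Omega$ contained two distinct optimal vectors $s$ and $s'$, then $y:=(\ln(s'_a/s_a))_a$ would be non-constant. The function $R$ would then be strictly concave along the curve $(s_ae^{\theta y_a})_a$, $0\le\theta\le1$, which stays in $\Omega$. This is impossible, as both ends of the curve maximise $R$. Together with Claim~\ref{cl:omega}, this proves uniqueness and hence Theorem~\ref{thm:generic}.\qed

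\section{Proof of Theorem~\ref{thm:balanced}}\label{sec:balanced}

Let $F=K_r(t)$.

\begin{lemma}\label{lem:uniform}
For all $\alpha,\beta>0$, every optimal vector has equal entries.
\end{lemma}

\begin{proof}
Suppose for a contradiction that $s$ is optimal and $s_1>s_2$. Rescale $s$ so that $C(s)=N$. This does not affect $\nu$ or $\zeta$, and now $m_a=s_ac_a$. Let $z:=|s|-s_1-s_2$. If $z=0$, then $r=2$ and $m_1=m_2=t$, contradicting~\eqref{eq:order}. So $z>0$.

For $a,b\in\{1,2\}$, let
\[
J_{ab}:=\frac{\E(\nu_a\nu_b)-\frac N2\E(\zeta_a\zeta_b)}{s_as_b}.
\]
For $y=(m_2,-m_1,0,\dots,0)$, both $\langle\nu,y\rangle$ and $\langle\zeta,y\rangle$ have mean zero. Thus Proposition~\ref{prop:opt}(ii) shows that the matrix $J$ is not positive definite.

We have $\E\nu_1^2=tm_1$ and $\frac N2\E\zeta_1^2=m_1+\beta s_1^2$. Therefore
\[
J_{11}=(t-2)\beta+(t-1)\alpha\,\frac{s_2}{s_1}+(t-1)\alpha\,\frac z{s_1}>0,
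\]
and symmetrically for $J_{22}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sqrt{J_{11}J_{22}}\ge(t-2)\beta+(t-1)\alpha+(t-1)\frac{\alpha z}{\sqrt{s_1s_2}}.
\end{equation}

Let $q:=\Pr(\nu_1=\nu_2=t)$. There is $h\ge0$ such that $m_1=t(q+hs_1^t)$ and $m_2=t(q+hs_2^t)$. Eliminating $h$ gives
\[
tq=\frac{m_2s_1^t-m_1s_2^t}{s_1^t-s_2^t}.
\]
Also, $\E(\nu_1\nu_2)=t^2q$ and $\frac N2\E(\zeta_1\zeta_2)=\alpha s_1s_2$. With $\theta:=\frac12\ln(s_1/s_2)>0$, we obtain
\begin{align*}
J_{12}&=t\,\frac{c_2s_1^{t-1}-c_1s_2^{t-1}}{s_1^t-s_2^t}-\alpha\\
&=\frac{t\sinh((t-2)\theta)}{\sinh(t\theta)}\,\beta+(t-1)\alpha
+\frac{t\sinh((t-1)\theta)}{\sinh(t\theta)}\cdot\frac{\alpha z}{\sqrt{s_1s_2}}.
\end{align*}
The function $j\mapsto\sinh(j\theta)/j$ is strictly increasing for $j>0$. Comparing with~\eqref{eq:cs}, we get $0<J_{12}<\sqrt{J_{11}J_{22}}$. So $J$ is positive definite, a contradiction.
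\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
The uniform vector of length $k$ has $x(s)=1-1/k$ and $P(s)=i_k$. By Lemma~\ref{lem:uniform} and Fact~\ref{fact:opt}, every positive affine function above the points $(1-1/k,i_k^{2/N})$ is above $I(F,\cdot)^{2/N}$. The converse is clear, so the first assertion follows.

If~\eqref{eq:balanced} holds, then taking $x=1-\frac1{r+1}$ gives $i_{r+1}\le i_r\big(\frac r{r+1}\big)^{N/2}$. This is equivalent to $(1+1/r)^{N/2}\ge r+1$.

Conversely, assume this inequality. The function $h(v):=v-\ln(r-(r-1)e^v)$ is convex with $h(0)=0$, so $h(v)/v$ is increasing. For $v=\ln(1+1/k)$ with $k\ge r$, we have $h(v)=\ln\frac{k+1}{k+1-r}$. Hence the inequality
\begin{equation}\label{eq:ratio}
\frac{k+1}{k+1-r}\le\Big(1+\frac1k\Big)^{N/2},
\end{equation}
which holds for $k=r$, holds for all $k\ge r$. It says that $i_kk^{N/2}$ is non-increasing. Thus $i_k\le i_r(r/k)^{N/2}\le i_r$ for $k\ge r$, and consequently
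\[
\psi(x)\le i_r^{2/N}\min\Big\{\frac{rx}{r-1},\ r(1-x)\Big\}.
\]
This is the upper bound in~\eqref{eq:balanced}. The lower bound follows by applying Fact~\ref{fact:pad} at the density $1-1/r$.

Finally, suppose that $t\ge2+2\ln r$. Since $r\ln(1+1/r)\ge\frac{2r}{2r+1}$ and $1+\ln r\le r$, we have
\[
\frac N2\ln\Big(1+\frac1r\Big)\ge(1+\ln r)\frac{2r}{2r+1}\ge\ln r+\frac12\ge\ln(r+1).\qedhere
\]
\end{proof}

The first assertion of Theorem~\ref{thm:balanced} gives exact values even when~\eqref{eq:balanced} fails. For instance, for the octahedron $K_{2,2,2}$ the sequence $i_k$ is non-increasing for $k\ge3$, by~\eqref{eq:ratio} with exponent $6$. It follows that $I(K_{2,2,2},x)=5x^3/12$ for all $x\le2/3$.

\begin{thebibliography}{99}\small

\bibitem{AFKS} N.~Alon, E.~Fischer, M.~Krivelevich, and M.~Szegedy. Efficient testing of large graphs. \emph{Combinatorica}, 20:451--476, 2000.

\bibitem{Bol} B.~Bollob\'as. On complete subgraphs of different orders. \emph{Math. Proc. Cambridge Philos. Soc.}, 79:19--24, 1976.

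\bibitem{BEHJ} B.~Bollob\'as, Y.~Egawa, A.~Harris, and G.~Jin. The maximal number of induced $r$-partite subgraphs. \emph{Graphs Combin.}, 11:1--19, 1995.

\bibitem{BH} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann. of Math.}, 192:821--891, 2020.

\bibitem{BS} J.~I. Brown and A.~Sidorenko. The inducibility of complete bipartite graphs. \emph{J. Graph Theory}, 18:629--645, 1994.

\bibitem{Erd} P.~Erd\H os. Some theorems on graphs. \emph{Riveon Lematematika}, 9:13--17, 1955.

\bibitem{HHN} H.~Hatami, J.~Hirst, and S.~Norine. The inducibility of blow-up graphs. \emph{J. Combin. Theory Ser. B}, 109:196--212, 2014.

\bibitem{HHW} J.~Hou, C.~Hu, and H.~Wang. A proof of the Lov\'asz--Simonovits conjecture. arXiv:2612.39264, 2026.

\bibitem{Kat} G.~O.~H. Katona. A theorem of finite sets. In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 187--207. Academic Press, 1968.

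\bibitem{Kru} J.~B. Kruskal. The number of simplices in a complex. In \emph{Mathematical Optimization Techniques}, pages 251--278. Univ. of California Press, 1963.

\bibitem{LMR} X.~Liu, D.~Mubayi, and C.~Reiher. The feasible region of induced graphs. \emph{J. Combin. Theory Ser. B}, 158:105--135, 2023.

\bibitem{LP} X.~Liu and O.~Pikhurko. A note on extremal constructions for the Erd\H os--Rademacher problem. arXiv preprint, 2023.

\bibitem{LS} L.~Lov\'asz and M.~Simonovits. On the number of complete subgraphs of a graph. In \emph{Proceedings of the Fifth British Combinatorial Conference}, pages 431--441, 1976.

\bibitem{Nik} V.~Nikiforov. The number of cliques in graphs of given order and size. \emph{Trans. Amer. Math. Soc.}, 363:1599--1618, 2011.

\bibitem{Raz} A.~A. Razborov. On the minimal density of triangles in graphs. \emph{Combin. Probab. Comput.}, 17:603--618, 2008.

\bibitem{Rei} C.~Reiher. The clique density theorem. \emph{Ann. of Math.}, 184:683--707, 2016.

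\bibitem{ST} R.~H. Schelp and A.~Thomason. A remark on the number of complete and empty subgraphs. \emph{Combin. Probab. Comput.}, 7:217--219, 1998.

\bibitem{Zyk} A.~A. Zykov. On some properties of linear complexes. \emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}
\end{document}
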